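\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{The Statistics of Super-Apollonian Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact rate at which the Super-Apollonian continued fraction map of Chaubey, Fuchs, Hines and Stange approaches its invariant measure: starting from area, the total variation distance after $n$ steps is asymptotic to $3(\pi+2)/(\pi^2n)$. We find the leading term of the correlations and prove a central limit theorem with explicit variance, for this map and for its analogue on any ideal right-angled polyhedron. We then pass to finite expansions. As $a\to\infty$ through a set of odd integers of relative density one, the number of steps needed to reduce a random primitive solution of $b^2+c^2+d^2=a^2$ is asymptotically Gaussian, with an explicit center and with fluctuations of size $\sqrt{\log a\log\log a}$.
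\end{abstract}

\maketitle

\section{Introduction}

Three questions are traditionally asked of a continued fraction algorithm once its invariant measure is known. How quickly does the law of the $n$-th remainder approach that measure? How do digit counts fluctuate? Do the finite expansions of rational points resemble the expansion of a random point? We take up these questions for the Super-Apollonian continued fractions of Chaubey, Fuchs, Hines and Stange \cite{CFHS}.

Their map $T$ acts on the sphere by the eight reflections, four \emph{swaps} and four \emph{inversions}, in the faces of an ideal right-angled octahedron. On rational points it is a reduction algorithm for Lorentz quadruples $a^2=b^2+c^2+d^2$, or equivalently for the Descartes quadruples of integral Apollonian packings. They construct an invariant probability measure $\mu$ \cite[Theorem 3.5]{CFHS} and conjecture that it is ergodic \cite[Conjecture 5.2]{CFHS}. They also describe the law of one digit, in a fixed position, of a random quadruple with $a\le N$ as $N\to\infty$ \cite[Theorem 5.1]{CFHS}. The system is a relative of the algorithm of A.~L.~Schmidt, whose ergodic theory is due to Schmidt \cite{S} and Nakada \cite{N}. Hines \cite{Hi} extended the construction to other ideal right-angled polyhedra.

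Our first result identifies the rate of convergence to $\mu$, including the constant. If $\sigma$ is normalized area, then
\[
\sup_E\left|\sigma(T^{-n}E)-\mu(E)\right|=\frac{3(\pi+2)}{\pi^2n}+O(n^{-3/2})
\]
(Theorem \ref{thm:kuzmin}). The conjectured ergodicity is a weak consequence. The same theorem shows that the $n$-th digit of a random point is a swap with probability
\begin{equation}\label{eq:swap}
\frac12-\frac{3}{\pi^2n}+O\left(\frac{\log n}{n^2}\right).
\end{equation}
We also obtain the $1/n$ term of the correlation of any two piecewise Lipschitz functions (Theorem \ref{thm:corr}) and the limit law of their ergodic sums (Theorem \ref{thm:clt}). These three theorems hold for every ideal right-angled polyhedron, with constants determined by the shapes of its cusps.

Our second result is arithmetic. Let $\ell$ be the number of steps which reduce a primitive Lorentz quadruple, and let $G$ be Catalan's constant. Choose the quadruple uniformly among those with a \emph{given} first entry $a$. Then
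\begin{equation}\label{eq:length}
\frac{\ell-\frac{\pi}{2G}\log a}{\sqrt{\log a\,\log\log a}}\ \Longrightarrow\ \mc N\left(0,\frac{3(\pi+2)}{2\pi G}\right)
\end{equation}
as $a\to\infty$ through the odd integers outside a set of density zero (Theorem \ref{thm:lorentz}). The same law holds for quadruples with $a\le N$, with $N$ in place of $a$, and there is a version counting the occurrences of any string. Behind these statements is a coupling in which all but boundedly many digits of a random quadruple agree with those of a random point (Theorem \ref{thm:couple}). We have not been able to remove the exceptional set in \eqref{eq:length}. In particular, our method says nothing about prime $a$.

Gaussian laws for the length of the Euclidean algorithm, averaged over denominators, are due to Hensley \cite{He} and Baladi and Vall\'ee \cite{BV}, and to Kim, Lee and Lim \cite{KLL} for nearest-integer complex continued fractions. Bettin and Drappeau \cite{BD} treat costs with heavy tails, and Bordignon and Minelli \cite{BM} treat elliptic Dedekind sums. For ordinary continued fractions with a single denominator, see \cite{FD}. Those works rest on uniformly expanding maps, whereas $T$ has six neutral fixed points. Moreover, fixing $a$ leaves only about $a$ points, while their expansions resolve the sphere into about $a^2$ cells. Equidistribution of these points at a fixed scale is proved in \cite{Du}.

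On the dynamical side, our tool is the operator renewal theory of Sarig \cite{Sa} and Gou\"ezel \cite{G1}. The principle that single long excursions govern correlations and limit laws is familiar from billiards \cite{BG,BCD}. On the arithmetic side we use the Hecke operators of Lubotzky, Phillips and Sarnak \cite{LPS}, together with the device, used for instance in \cite{MR}, of extracting a small prime factor from a typical integer.

Section \ref{sec:back} sets up the maps and their measures. Section \ref{sec:cusp} studies the cusps and an induced map, and Section \ref{sec:mix} deduces the rates of convergence. Sections \ref{sec:clt} and \ref{sec:lor} contain the limit laws for points and for quadruples, respectively.

\section{Quadruples, polyhedra and the invariant measure}\label{sec:back}

Distances $|z-w|$ on the unit sphere $S^2$ are those of $\mathbb R^3$, area is $dA$, and $\sigma=A/4\pi$. We use the ball model of hyperbolic space, with center $o$. An isometry $\mf m$ satisfies
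\begin{equation}\label{eq:mob}
|\mf m'(z)|=\frac{1-|\mf m^{-1}o|^2}{|z-\mf m^{-1}o|^2},\qquad
|\mf mz-\mf mw|^2=|\mf m'(z)|\,|\mf m'(w)|\,|z-w|^2\qquad(z,w\in S^2).
\end{equation}

\subsection{Lorentz quadruples and the octahedron}

We identify a primitive Lorentz quadruple $(a,\mathbf x)$, where $\mathbf x\in\mathbb Z^3$ and $a=|\mathbf x|$, with the point $\xi=\mathbf x/a\in S^2$ of \emph{height} $H(\xi)=a$. The generators in \cite[Section 2.2]{CFHS} are the integral involutions
\[
L_e(a,\mathbf x)=(a,\mathbf x)+(a-e\cdot\mathbf x)(1,e),\qquad e\in\{\pm1\}^3.
\]
The letter $e$ is a swap if the product of its entries is $1$, and an inversion otherwise. On $S^2$, $L_e$ induces the reflection $\mf s_e$ in the boundary of the cap $D_e=\{e\cdot z>1\}$, and
\begin{equation}\label{eq:height}
|\mf s_e'(z)|=\frac1{2-e\cdot z}<4,\qquad H(\mf s_e\xi)=\frac{H(\xi)}{|\mf s_e'(\xi)|}.
\end{equation}
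The caps cover the sphere except for the set $V$ of six points of height one, which are the vertices of the octahedron.

For $z\notin V$, the \emph{first digit} of $z$ is the inversion $e$ with $z\in D_e$ if there is one, and otherwise the swap $e$ with $z\in D_e$. Put $Tz=\mf s_ez$. By \eqref{eq:height}, $T$ lowers heights, so a rational point $\xi$ reaches $V$ after $\ell(\xi)<H(\xi)$ steps. This map is M\"obius conjugate to the map $T_B$ of \cite{CFHS}; see Section 4.1 there. The antipodal map exchanges swaps and inversions, so our results apply equally to their dual map $T_A$.

\subsection{Ideal right-angled polyhedra}

Until Section \ref{sec:lor}, $\Pi$ is any ideal right-angled polyhedron of finite volume in hyperbolic $3$-space with $o$ in its interior, and $V$ is its vertex set. Four faces meet at each vertex, so the faces (or \emph{letters}) can be divided into swaps and inversions in such a way that adjacent faces have different types. Let $\widehat D_e$ be the relatively open part of the closed ball lying beyond the plane of $e$, let $D_e=\widehat D_e\cap S^2$, and let $\mf s_e$ be the reflection in that plane.

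The caps $D_e$ have union $S^2\setminus V$, and $\widehat D_e\cap\widehat D_{e'}=\emptyset$ for distinct non-adjacent faces \cite{An}. Two circles $\partial D_e$, $\partial D_{e'}$ meet only at vertices. Indeed, adjacent ones meet at the ends of an edge, and a circle orthogonal to two tangent circles passes through their point of tangency, so that this point lies in no cap. For the octahedron all of this is visible in coordinates. We define digits and $T$ by the same rule as before.

Let $\Delta_e$ be the ideal polygon which remains when the closures of the adjacent caps are removed from $D_e$. Put $[e]=D_e$ for an inversion and $[e]=\Delta_e$ for a swap. Let $\widehat{\mc B}_e$ be the closed ball with $\widehat D_e$ removed and, when $e$ is an inversion, with the adjacent $\widehat D_{e'}$ removed as well. Put $\mc B_e=\widehat{\mc B}_e\cap S^2$.

We write $e\to e'$ unless $e=e'$, or $e$ is a swap and $e'$ is an adjacent inversion. A word is \emph{admissible} if $e_i\to e_{i+1}$ throughout. For the octahedron this is swap normal form.

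\begin{lemma}\label{lem:markov}
\begin{enumerate}
\item Up to finitely many circles, $\mf s_e[e]=\bigsqcup_{e\to e'}[e']$ and $\mc B_{e'}=\bigsqcup_{e\to e'}\mf s_e\mc B_e$.
\item If $e\to e'$, then $\mf s_e[e']\subset[e]$ and $\mf s_e\widehat{\mc B}_e\subset\widehat{\mc B}_{e'}$.
\item The compact set $\widehat{\mc B}_e$ contains $o$ and meets the closure of $[e]$ only in $V$.
\item Any two letters are joined by an admissible word. There are admissible periodic words, of periods $2$ and $3$, whose letters have no common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $\mf s_e$ exchanges the two sides of its plane and preserves each adjacent $\widehat D_{e'}$. So $\mf s_e[e]$ is the complement of $\overline{D_e}$ for an inversion, and the complement of $\overline{D_e}$ and the adjacent closed caps for a swap. Similarly, $\mf s_e\widehat{\mc B}_e$ is the closure of $\widehat D_e$ for a swap, and this closure minus the adjacent $\widehat D_{e'}$ for an inversion. The sets $[e]$ tile the sphere, as do the sets $\mf s_e\mc B_e$. Since non-adjacent half-spaces are disjoint, (1) and (2) follow. A point of the intersection in (3) lies in no cap, so it is a vertex.

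For (4), take the two swaps $e,e'$ at a vertex. Only the two inversions at that vertex are adjacent to both, and $e'$ has at least three neighbors. So some inversion $e''$ is not adjacent to $e$, and hence shares no vertex with it. Thus $e\to e''\to e$. Distinct letters of one type may always follow each other, which gives connectedness. Any three swaps give the word of period $3$.
\end{proof}

For an admissible word, the open \emph{Farey set} $[e_1\cdots e_n]=\mf s_{e_1}\cdots\mf s_{e_{n-1}}[e_n]$ consists of points whose digits begin with $e_1\cdots e_n$. Except when discussing rational points, we discard the null set formed by the images of the circles $\partial D_e$ under the reflection group.

\subsection{The invariant measure}

We recall the construction of \cite{CFHS}. By Lemma \ref{lem:markov}(1), the map $(w,z)\mapsto(\mf s_ew,\mf s_ez)$ is a bijection of $\bigcup_e\mc B_e\times[e]$ up to null sets. It preserves $|z-w|^{-4}dA\,dA$ by \eqref{eq:mob}. Therefore $T$ preserves
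\begin{equation}\label{eq:h}
d\mu=h\,dA,\qquad h(z)=\frac1M\int_{\mc B_e}\frac{dA(w)}{|z-w|^4}\quad(z\in[e]),\qquad M=\frac{\pi^2}2(|V|-2).
\end{equation}
The same formula gives the density in any planar M\"obius coordinate.

The integral of $|z-w|^{-4}$ over a half-plane at distance $y$ from $z$ is $\pi/4y^2$. Hence $\mc B_e\times[e]$ has mass $\pi/4$ times the hyperbolic area of the face $e$. (For an inversion, first apply $\mf s_e$ and exchange the factors.) By Euler's formula the faces have total area $2\pi(|V|-2)$, so $\mu$ is a probability measure. Note that $h$ is bounded below by a positive constant.

\subsection{Observables and corners}

For $v\in V$, choose a M\"obius coordinate $\zeta=x+iy$ with $v$ at infinity, in which the two inversions at $v$ have caps $\{\pm y>1/2\}$ and the two swaps have caps $\{\pm x>\alpha_v/2\}$. This defines $\alpha_v>0$. For the octahedron, $\alpha_v=1$ and $M=2\pi^2$.

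Let $\mc L$ be the space of real functions which, for some $k$, are Lipschitz on every Farey set of length $k$. It contains the indicator function of every Farey set, and also $\chi=\log|T'|\ge0$.

A \emph{corner} at $v$ is an ordered pair $c=(e,e')$ of distinct letters of the same type through $v$, and its opposite is $c^*=(e',e)$. For $f\in\mc L$, let $f(c)$ be the limit of $f$ at $v$ within the Farey set $[ee'ee'\cdots]$ of length $k$. For example, $\chi(c)=0$ for all $c$. Let $f_I(v)$ and $f_S(v)$ be the averages of $f(c)$ over the two inversion corners and over the two swap corners at $v$. Define
\begin{equation}\label{eq:Q}
\mc Q(f)=\frac1{2M}\sum_{v\in V}\left(\pi\alpha_vf_I(v)^2+4f_I(v)f_S(v)+\frac{\pi}{\alpha_v}f_S(v)^2\right),\qquad\kappa=\mc Q(1).
\end{equation}
Each summand is a positive definite form. For the octahedron, $\kappa=3(\pi+2)/\pi^2$.

Finally, put $W(c)=\pi\alpha_v/(4M)$ for an inversion corner at $v$ and $W(c)=\pi/(4M\alpha_v)$ for a swap corner. With $c_n=c$ for even $n$ and $c_n=c^*$ for odd $n$, set
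\[
\mc C_n(f,g)=\sum_cW(c)f(c)g(c_n)+\frac2M\sum_{v\in V}f_I(v)g_S(v).
\]
Thus $\mc C_n(1,1)=\kappa$.

\section{Cusps and an induced system}\label{sec:cusp}

\subsection{Dynamics near a vertex}

Work in the coordinate at $v$ and write $\alpha=\alpha_v$. For $p,q\in\mathbb Z$, let $\square_{p,q}$ be the rectangle of width $\alpha$ and height $1$ centered at $p\alpha+iq$. The caps of faces not through $v$ are bounded. So there is $p_0$ such that
\begin{equation}\label{eq:rect}
T\square_{p,q}=\square_{p,\,\sgn q-q}\quad(q\ne0),\qquad
T\square_{p,0}=\square_{\sgn p-p,\,0}\quad(|p|\ge p_0).
\end{equation}
The distance on the sphere from $\zeta$ to $v$ is $O(1/|\zeta|)$. Hence for $f\in\mc L$,
\begin{equation}\label{eq:fcorner}
f=f(c)+O(1/|q|)\text{ on }\square_{p,q}\ (q\neq0),\qquad f=f(c)+O(1/|p|)\text{ on }\square_{p,0}\ (p\ne0).
\end{equation}
Here $c$ is the inversion corner selected by $\sgn q$ in the first case, and the swap corner selected by $\sgn p$ in the second.

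Let $\rho_v(z)$ be the number of consecutive initial digits of $z$ which pass through $v$. Call a Farey set of length four a \emph{block} if its letters have no common vertex, and let $Y$ be the union of the blocks. Put $\tau(z)=\min\{n\ge0:T^nz\in Y\}$.

\begin{lemma}\label{lem:run}
On $\square_{p,q}$ we have $|p|+|q|-p_0\le\rho_v\le|p|+|q|$. In particular, the closure of $Y$ contains no vertex. If $\rho_v(z)\ge3$, then $\rho_{v'}(z)\le2$ for all $v'\ne v$, and $\tau(z)=\rho_v(z)-3$.
\end{lemma}

\begin{proof}
Each digit through $v$ lowers $|p|+|q|$ by one. With \eqref{eq:rect}, this gives the inequalities. In an admissible word of letters through $v$, no swap is followed by an inversion. So three such letters include two consecutive ones of the same type, and their circles meet only at $v$. The last assertion follows because $\rho_v(Tz)=\rho_v(z)-1$ whenever $\rho_v(z)\ge1$.
\end{proof}

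\begin{prop}\label{prop:cusp}
For $f,g\in\mc L$,
\[
\int_{\tau>n}f\cdot g\circ T^n\,d\mu=\frac{\mc C_n(f,g)}n+O\left(\frac{\log n}{n^2}\right).
\]
Moreover, $t_n:=\mu(\tau>n)=\kappa/n+O(n^{-2})$.
\end{prop}

\begin{proof}
For a swap at $v$, the set $\mc B_e$ is a half-plane. For an inversion at $v$, it is a vertical half-strip of width $\alpha$ with a bounded set removed. So for large $|\zeta|$ the density of $\mu$ with respect to $dx\,dy$ is
\begin{equation}\label{eq:dens}
\frac{\pi}{4Mx^2}+O(|x|^{-3})\quad(|y|<\tfrac12),\qquad
\frac\alpha M\int_{|y|}^\infty\frac{dt}{(x^2+t^2)^2}+O(|\zeta|^{-4})\quad(|y|>\tfrac12).
\end{equation}
The second expression is $O(|\zeta|^{-3})$. Thus the rectangles with $|p|+|q|=n+O(1)$ have total measure $O(n^{-2})$. By Lemma \ref{lem:run}, we may therefore integrate, for each $v$, over the rectangles with $|p|+|q|>n+p_0+3$. On these, $T^n$ is given by \eqref{eq:rect}. There are three cases.

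\emph{Swaps only: $q=0$.} Each sign of $p$ has measure $\pi/(4M\alpha n)+O(n^{-2})$, and $T^n$ moves it from its corner $c$ to $c_n$. By \eqref{eq:fcorner}, replacing the integrand with $f(c)g(c_n)$ costs
\[
O\Big(\sum_{p>n}\frac1{p^2(p-n)}\Big)=O\left(\frac{\log n}{n^2}\right).
\]

\emph{Inversions only: $|q|>n$.} The row with index $q$ has measure $\pi\alpha/(4Mq^2)+O(|q|^{-3})$, and the same argument applies. These two cases give the first sum in $\mc C_n$.

\emph{Inversions followed by swaps: $1\le|q|\le n$.} Now $T^n\square_{p,q}=\square_{p',0}$, where $|p'|=|p|+|q|-n$. Fix the signs of $q$ and $p'$, that is, the initial inversion corner and the final swap corner. This selects one rectangle for each pair $(|p|,|q|)$. The main term in \eqref{eq:dens} is even in $x$ and $y$. So, up to $O(n^{-2})$, the selected rectangles have measure
\[
\frac\alpha M\int_0^n\!\int_{\alpha(n-y)}^\infty\int_y^\infty\frac{dt\,dx\,dy}{(x^2+t^2)^2}
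=\frac\alpha M\int_0^\infty\!\!\int_0^\infty\frac{(\one_{[0,x/\alpha]}*\one_{[0,t]})(n)}{(x^2+t^2)^2}\,dx\,dt.
\]
Put $(x,t)=(n/u)(\cos\vartheta,\sin\vartheta)$. The integral becomes
\[
\frac\alpha{Mn}\int_0^{\pi/2}\!\!\int_0^\infty(\one_{[0,\cos\vartheta/\alpha]}*\one_{[0,\sin\vartheta]})(u)\,du\,d\vartheta
=\frac1{Mn}\int_0^{\pi/2}\cos\vartheta\sin\vartheta\,d\vartheta=\frac1{2Mn}.
\]
The four choices of signs give the second sum in $\mc C_n$. The error from \eqref{eq:fcorner} is
\[
O\Big(\sum_{q=1}^n\sum_{p'\ge1}\frac1{(n+p')^3}\Big(\frac1q+\frac1{p'}\Big)\Big)=O\left(\frac{\log n}{n^2}\right).
\]
When $f=g=1$, the errors from \eqref{eq:fcorner} are absent.
\end{proof}

\subsection{The first return map}

On $Y$, let $\varphi=1+\tau\circ T$ be the return time and let $F=T^\varphi$. Invariance of $\mu$ gives $\mu(\tau=n)=\mu(\tau=n+1)+\mu(Y\cap\{\varphi=n+1\})$. Together with Proposition \ref{prop:cusp}, this yields
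\begin{equation}\label{eq:tail}
\mu(Y\cap\{\varphi>n\})=\mu(\tau=n)=O\big((n+1)^{-2}\big).
\end{equation}

A \emph{branch} of length $n\ge0$ is a pair $(\mf m,Z)$, where $\mf m=\mf s_{e_1}\cdots\mf s_{e_n}$, the set $Z=[e_{n+1}\cdots e_{n+4}]$ is a block, and $e_1\cdots e_{n+4}$ is admissible. Its \emph{order} is the number of $j\in[0,n)$ with $T^j\mf mZ\subset Y$. Its Jacobian with respect to $\mu$ is $J_{\mf m}=|\mf m'|^2(h\circ\mf m)/h$.

\begin{lemma}\label{lem:dist}
There is $\theta\in(0,1)$ such that $|\mf m'|\le\theta^{2\lfloor k/2\rfloor}$ on $Z$ for every branch of order $k$. The functions $\log|\mf m'|$, $\log J_{\mf m}$ and $\log(h\circ\mf m)$ are Lipschitz on $Z$, uniformly over all branches.
\end{lemma}

\begin{proof}
We have $|\mf s_e'|\ge1$ on $\overline{D_e}$, with equality only on the circle fixed by $\mf s_e$. So the continuous extension of $|(T^2)'|$ to the closure of a block could equal $1$ only at a point lying on two of the circles, that is, at a vertex. Hence $|(T^2)'|\ge\theta^{-2}$ on $Y$ for some $\theta<1$. Using this at every other visit to $Y$, and $|T'|\ge1$ elsewhere, proves the first claim.

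By Lemma \ref{lem:markov}, $\mf m^{-1}\widehat{\mc B}_{e_1}\subset\widehat{\mc B}_{e_{n+1}}$, and the latter set is at positive distance from $Z$. As there are finitely many blocks, there is $\delta_0>0$ with
\begin{equation}\label{eq:sep}
|z-w|\ge\delta_0\qquad\text{for all }z\in Z,\ w\in\mf m^{-1}\widehat{\mc B}_{e_1}.
\end{equation}
So $z\mapsto\log|z-w|$ is uniformly Lipschitz on $Z$ for these $w$. Taking $w=\mf m^{-1}o$ in \eqref{eq:mob} handles $\log|\mf m'|$. The other two functions are handled by the identity
\[
h(\mf mz)|\mf m'(z)|^2=\frac1M\int_{\mf m^{-1}\mc B_{e_1}}\frac{dA(w)}{|z-w|^4}.\qedhere
\]
\end{proof}

The sets $\mf mZ\subset Y$ of order one partition $Y$; call them \emph{atoms}. On each atom $\varphi$ is constant and $F$ is a bijection onto a block. Let $s(z,z')$ be the least $j\ge0$ such that $F^jz$ and $F^jz'$ lie in different atoms. By Lemma \ref{lem:dist} and \eqref{eq:mob}, $|z-z'|\ll\theta^{s(z,z')}$.

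Let $\mc H$ be the Banach algebra of complex functions on $Y$ with finite norm
\[
\|u\|=\sup|u|+\sup|u(z)-u(z')|\theta^{-s(z,z')},
\]
the second supremum being over pairs in a common block. Lemma \ref{lem:dist} gives
\begin{equation}\label{eq:J}
\|\one_ZJ_{\mf m}\|\ll\mu(\mf mZ).
\end{equation}
Thus $F$ is a Gibbs--Markov map in the sense of \cite{AD}: its Markov partition generates, the images of the atoms have measure bounded below, and its log-Jacobians are uniformly H\"older. It is topologically mixing by Lemma \ref{lem:markov}(4), since $\varphi=1$ along the two periodic words there.

Call a bounded function $f$ on $S^2$ \emph{regular} if $\|\one_Z\,f\circ\mf m\|$ is bounded over all branches. Regular functions form an algebra. It contains $1/h$, by Lemma \ref{lem:dist}. It also contains $\mc L$: if $s(z,z')\ge k$, then $\mf mz$ and $\mf mz'$ lie in one Farey set of length $k$, at distance at most $|z-z'|$.

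\section{Convergence to the invariant measure}\label{sec:mix}

\begin{theorem}\label{thm:corr}
If $f,g\in\mc L$ have $\mu$-mean zero, then
\[
\int f\cdot g\circ T^n\,d\mu=\frac{\mc C_n(f,g)}n+O\left(\frac{\log n}{n^2}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:kuzmin}
Let $\nu$ be a probability measure with $d\nu/dA\in\mc L$. Then
\[
\sup_E|\nu(T^{-n}E)-\mu(E)|=\frac\kappa n+O(n^{-3/2}),
\]
where $E$ ranges over Borel sets. For $g\in\mc L$ of $\mu$-mean zero,
\[
\int g\circ T^n\,d\nu=-\frac{\mc C_n(1,g)}n+O\left(\frac{\log n}{n^2}\right).
\]
In particular, $(T,\mu)$ is mixing and hence ergodic.
\end{theorem}

For the octahedron, take $g=\frac12$ on the swap regions and $g=-\frac12$ on the inversion regions. Then $\mc C_n(1,g)=3/\pi^2$, which gives \eqref{eq:swap}.

Both theorems rest on the fact that the orbits which visit $Y$ contribute only to the error term.

\begin{prop}\label{prop:reduce}
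If $f$ is regular, $g$ is bounded and measurable, and both have $\mu$-mean zero, then
\[
\int_{\tau\le n}f\cdot g\circ T^n\,d\mu=O_f\left(\|g\|_\infty\frac{\log n}{n^2}\right).
\]
\end{prop}

\begin{proof}
Let $\mc P$ be the transfer operator of $T$ with respect to $\mu$. On $\mc H$ define
\[
U_nu=\one_Y\mc P^n(\one_Yu),\qquad R_nu=\mc P^n(\one_{Y\cap\{\varphi=n\}}u),\qquad R(\omega)=\sum_{n\ge1}\omega^nR_n.
\]
By \eqref{eq:tail} and \eqref{eq:J}, $\sum_{k>n}\|R_k\|=O(n^{-2})$. We use the following standard facts about topologically mixing Gibbs--Markov first return maps \cite{AD,Sa}. The map $F$ is ergodic, and $1$ is a simple isolated eigenvalue of $R(1)$. For $|\omega|\le1$, the operator $R(\omega)$ has spectral radius at most $|\omega|$ and essential spectral radius at most $\theta$. For $|\omega|<1$, we have $\sum_n\omega^nU_n=(I-R(\omega))^{-1}$.

We claim that $I-R(\omega)$ is invertible for $|\omega|\le1$, $\omega\neq1$. Otherwise $|\omega|=1$ and $R(1)(\omega^\varphi u)=u$ for some nonzero $u\in\mc H$. Since $R(1)$ is the adjoint of composition with $F$, expanding $\|u\circ F-\omega^\varphi u\|_2^2$ shows that $u\circ F=\omega^\varphi u$. So $|u|$ is a nonzero constant. The identity extends by continuity to the whole symbolic space of $F$. On the periodic words of Lemma \ref{lem:markov}(4) it gives $\omega^2=\omega^3=1$, a contradiction.

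We have now checked the hypotheses of Gou\"ezel's renewal theorem \cite[Theorem 1.1]{G1}, with tail exponent $2$. Let $P$ be the eigenprojection of $R(1)$ at $1$, and define $\bar\varphi$ by $PR'(1)P=\bar\varphi P$. The theorem states that
\[
U_k=\bar\varphi^{-1}P+\bar\varphi^{-2}\sum_{i>k}\sum_{l>i}PR_lP+E_k,\qquad\|E_k\|\ll\varepsilon_k:=\frac{\log(k+2)}{(k+1)^2}.
\]
Here $Pu=\mu(Y)^{-1}\int_Yu\,d\mu$ and $\bar\varphi=1/\mu(Y)$. By \eqref{eq:tail}, this reads
\begin{equation}\label{eq:renew}
U_ku=(1+t_k)\int_Yu\,d\mu+E_ku.
\end{equation}

Put $f_i=\mc P^i(\one_{\{\tau=i\}}f)$. This is the sum of $\one_ZJ_{\mf m}\,f\circ\mf m$ over the branches of length $i$ and order zero. So $\|f_i\|\ll\mu(\tau=i)\ll(i+1)^{-2}$. Normalize $\|g\|_\infty=1$, and put
\[
a_i=\int_Yf_i\,d\mu,\qquad b_j=\int_{Y\cap\{\varphi>j\}}g\circ T^j\,d\mu.
\]
Then $a_i\ll(i+1)^{-2}$ and $b_j\ll(j+1)^{-2}$. Also $\sum a_i=\int f\,d\mu=0$, and $\sum b_j=\int g\,d\mu=0$ by Kac's formula.

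Split the orbits according to the times $i$ and $i+k$ of their first and last visits to $Y$ in $[0,n]$. By \eqref{eq:renew},
\begin{align*}
\int_{\tau\le n}f\cdot g\circ T^n\,d\mu&=\sum_{i+k+j=n}\int_{Y\cap\{\varphi>j\}}(U_kf_i)\,g\circ T^j\,d\mu\\
&=(a*b*1)_n+(a*b*t)_n+O(\varepsilon_n).
\end{align*}
Here $*$ is convolution of sequences, and we used $\varepsilon*\varepsilon\ll\varepsilon$.

Suppose that a sequence satisfies $u_m\ll(m+1)^{-1}$ and $u_{m+1}-u_m\ll(m+1)^{-2}$. Since $\sum b_j=0$,
\[
(b*u)_n=\sum_{j\le n/2}b_j(u_{n-j}-u_n)-u_n\sum_{j>n/2}b_j+\sum_{n/2<j\le n}b_ju_{n-j}\ll\varepsilon_n.
\]
This applies to $u=a*1$, because $\sum a_i=0$. It also applies to $u=t$, and a further convolution with $a$ preserves the bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:corr} and \ref{thm:kuzmin}]
Theorem \ref{thm:corr} is the sum of Propositions \ref{prop:cusp} and \ref{prop:reduce}.

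For Theorem \ref{thm:kuzmin}, apply Proposition \ref{prop:reduce} to the regular function $f=d\nu/d\mu-1$. The set $\{\tau>n\}$ lies within $O(1/n)$ of $V$, so $\nu(\tau>n)=O(n^{-2})$. Hence, for bounded $g$ of mean zero,
\[
\int g\circ T^n\,d\nu=-\int_{\tau>n}g\circ T^n\,d\mu+O\left(\|g\|_\infty\frac{\log n}{n^2}\right).
\]
With Proposition \ref{prop:cusp}, this gives the second formula. For $g=\one_E-\mu(E)$, the main term is
\[
t_n\mu(E)-\mu(\{\tau>n\}\cap T^{-n}E),
\]
which has absolute value at most $t_n$. For $E=\{\tau>m\}$ with $m=\lfloor\sqrt n\rfloor$, it equals $t_nt_m-t_{n+m}=-\kappa/n+O(n^{-3/2})$. This proves the first formula. Mixing follows because Lipschitz densities are dense among all probability densities.
\end{proof}

\section{Typical expansions of a point}\label{sec:clt}

\subsection{Fluctuations of digit counts}

Write $S_nf=\sum_{j<n}f\circ T^j$. On $Y$, write $f_Y=S_\varphi f$.

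\begin{theorem}\label{thm:clt}
Let $f\in\mc L$ have $\mu$-mean zero, and let $z$ have any absolutely continuous law.
\begin{enumerate}
\item If $\mc Q(f)>0$, then $S_nf(z)/\sqrt{n\log n}\Rightarrow\mc N(0,\mc Q(f))$.
\item If $\mc Q(f)=0$, then $S_nf(z)/\sqrt n\Rightarrow\mc N(0,s^2)$ for some $s\ge0$. If moreover $f_Y$ is not essentially bounded, then $s>0$.
\end{enumerate}
\end{theorem}

We first control sums stopped at a random time, and then sums over one excursion.

\begin{lemma}\label{lem:random}
If $f\in\mc L$ has mean zero, then in $\mu$-probability
\[
n^{-3/5}S_nf\to0,\qquad n^{-1/2}\max_{|j-n|\le n^{3/5}}|S_jf-S_nf|\to0.
\]
\end{lemma}

\begin{proof}
Theorem \ref{thm:corr} gives $\int(S_nf)^2d\mu\ll n\log(n+1)$, and the first claim follows. For the second, $f$ is bounded, so it suffices to consider $O(n^{3/20})$ values of $j$ spaced about $n^{9/20}$ apart. For each of them, Chebyshev's inequality bounds the probability that $|S_jf-S_nf|>n^{9/20}$ by $O(n^{-3/10}\log n)$. The sum of these bounds tends to zero.
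\end{proof}

\begin{lemma}\label{lem:moment}
For $f\in\mc L$, as $R\to\infty$,
\[
\int_{Y\cap\{|f_Y|\le R\}}f_Y^2\,d\mu=2\mc Q(f)\log R+O(1).
\]
\end{lemma}

\begin{proof}
We have $|f_Y|\ll\varphi$, so by \eqref{eq:tail} we may truncate at $\varphi\le R$ instead, at a cost $O(1)$. Let $z\in Y$, and suppose that $Tz$ has large coordinate $\zeta=x+iy$ at $v$. By \eqref{eq:rect}, \eqref{eq:fcorner} and Lemma \ref{lem:run},
\[
\varphi(z)=|y|+|x|/\alpha_v+O(1),\qquad f_Y(z)=f_I(v)|y|+f_S(v)|x|/\alpha_v+O(\log|\zeta|).
\]
The variable $\zeta$ is distributed according to $\mu'=T_*(\mu|_Y)$. Since $h$ is bounded on $Y$, the density of $\mu'$ is $O(|\zeta|^{-4})$. So the strip $|y|<1/2$ and the logarithmic error each contribute $O(1)$.

Let $e_\pm$ be the inversions with caps $\{\pm y>1/2\}$. For large $\zeta\in D_{e_\pm}$, Lemma \ref{lem:run} shows that the only preimage of $\zeta$ outside $Y$ is $\mf s_{e_\mp}\zeta$. Subtracting its contribution from \eqref{eq:h}, we find that the density of $\mu'$ there is
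\[
\frac1M\int_{\mc B_{e_\pm}\setminus\mf s_{e_\mp}\mc B_{e_\mp}}\frac{d^2w}{|\zeta-w|^4}=\frac{A_\pm}{M|\zeta|^4}+O(|\zeta|^{-5}),
\]
where $A_\pm$ is the Euclidean area of the bounded domain of integration. If $d_\pm$ is the area removed from the half-strip to form $\mc B_{e_\pm}$, then $A_\pm=\alpha_v-d_\pm+d_\mp$. Thus $A_++A_-=2\alpha_v$. In polar coordinates, the vertex $v$ therefore contributes
\[
\frac{2\alpha_v}M\log R\int_0^\pi\Big(f_I(v)\sin\vartheta+\frac{f_S(v)}{\alpha_v}|\cos\vartheta|\Big)^2d\vartheta+O(1).
\]
The coefficient of $\log R$ is twice the contribution of $v$ to \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Work first with $\mu_Y=\mu|_Y/\mu(Y)$. The function $f_Y$ has mean zero. Since $f$ is regular, the $\theta^s$-Lipschitz constant of $f_Y$ on an atom is $O(\varphi)$, so these constants are integrable. Put $m=\lfloor\mu(Y)n\rfloor$ and $\Sigma_m=\sum_{j<m}f_Y\circ F^j$.

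Suppose that $\mc Q(f)>0$, so that $f_Y\notin L^2$. We apply \cite[Theorem 1.5]{G2}: for a mixing Gibbs--Markov map and a function outside $L^2$ with integrable local Lipschitz constants, the ergodic sums obey the same nondegenerate limit theorems as sums of independent copies. By Lemma \ref{lem:moment}, the truncated second moment is slowly varying. The classical criterion for attraction to the normal law then gives the norming $(\mc Q(f)\,m\log m/\mu(Y))^{1/2}$. Hence $\Sigma_m/\sqrt{n\log n}\Rightarrow\mc N(0,\mc Q(f))$.

Suppose that $\mc Q(f)=0$, so that $f_Y\in L^2$. By \eqref{eq:J}, $R(1)f_Y\in\mc H$. The spectral gap of $R(1)$ \cite{AD} gives $u=\sum_{k\ge1}R(1)^kf_Y\in\mc H$. Then $\psi=f_Y+u-u\circ F$ satisfies $R(1)\psi=0$. The central limit theorem for reverse martingale differences gives $\Sigma_m/\sqrt n\Rightarrow\mc N(0,s^2)$ with $s^2=\int_Y\psi^2d\mu$. If $s=0$, then $f_Y=u\circ F-u$ is essentially bounded.

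In either case, apply Lemma \ref{lem:random} to $\one_Y-\mu(Y)$ at the times $n\pm\lfloor n^{3/5}\rfloor$. It shows that the $m$-th return occurs within $n^{3/5}$ of time $n$, with probability tending to one. By the same lemma, $(S_nf-\Sigma_m)/\sqrt n\to0$ in probability. This proves the theorem under $\mu_Y$. Finally, for an ergodic map, convergence in law of ergodic sums divided by constants tending to infinity holds for all absolutely continuous laws as soon as it holds for one (Eagleson's theorem; see \cite{Z}).
\end{proof}

\subsection{The rate of expansion}

For the octahedron, the next constant agrees with Nakada's growth rate for Schmidt's convergents \cite{N}.

\begin{prop}\label{prop:lyap}
We have $\lambda:=\int\chi\,d\mu=4\operatorname{Vol}(\Pi)/\operatorname{Area}(\partial\Pi)$. For the octahedron, $\lambda=2G/\pi$.
\end{prop}

\begin{proof}
In an admissible word, two occurrences of a letter $e$ cannot be separated only by letters adjacent to $e$, since some swap would then be followed by an adjacent inversion. So admissible words are reduced in the right-angled Coxeter group of $\Pi$. Consequently, if $(\mf m,Z)$ has length $n$, then exactly $n$ walls of the tessellation separate $o$ from $\mf mo$.

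Let $\gamma$ be a unit speed geodesic from $w\in\mc B_e$ to $z\in[e]$. Let $n$ run through the times with $T^nz\in Y$, and let $(\mf m,Z)$ be the corresponding branch. By \eqref{eq:sep}, $\mf m^{-1}\gamma$ passes within bounded distance of $o$. So $\mf mo$ is within bounded distance of a point $\gamma(r_n)$. By \eqref{eq:mob}, $S_n\chi(z)$ is the Busemann function at $z$ evaluated at $\mf mo$, so $r_n=S_n\chi(z)+O_\gamma(1)$.

Boundedly many walls meet a ball of bounded radius about $\mf mo$. Hence $\gamma([0,r_n])$ crosses $n+O_\gamma(1)$ walls. For almost every $\gamma$, we have $r_n/n\to\lambda$ by the ergodic theorem. The geodesic flow of the quotient orbifold is ergodic by Hopf's theorem, so $r_n/n$ also tends to the mean free path of the billiard in $\Pi$. By Santal\'o's formula, this is $4\operatorname{Vol}(\Pi)/\operatorname{Area}(\partial\Pi)$. The octahedron has volume $4G$ and surface area $8\pi$.
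\end{proof}

\section{Typical expansions of a Lorentz quadruple}\label{sec:lor}

From now on $\Pi$ is the octahedron. Let $X(a)$ be the set of rational points of height $a$, and put $X(\mc S)=\bigcup_{a\in\mc S}X(a)$. The set $X(a)$ is empty for even $a$. For odd $a$, Hurwitz's classical formula states that
\begin{equation}\label{eq:hurwitz}
|X(a)|=6a\prod_{p\mid a}\left(1-\Big(\frac{-1}p\Big)\frac1p\right).
\end{equation}

Let $f$ be a real function on the admissible words of some length $k$, regarded also as an element of $\mc L$, and write $\mu(f)=\int f\,d\mu$. If $\xi$ has digits $e_1\cdots e_\ell$, put
\[
C_f(\xi)=\sum_{i=1}^{\ell-k+1}f(e_i\cdots e_{i+k-1}).
\]

\begin{theorem}\label{thm:lorentz}
Fix $\beta>0$. Let $N\to\infty$ along any sequence, and let $\mc S\subset[1,N]$ be any set of at least $\beta N$ odd integers. Choose $\xi$ uniformly from $X(\mc S)$, and put $n=\lfloor\frac\pi{2G}\log N\rfloor$.
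\begin{enumerate}
\item If $\mc Q(f)>0$, then $(C_f(\xi)-\mu(f)n)/\sqrt{n\log n}\Rightarrow\mc N(0,\mc Q(f))$.
\item If $\mc Q(f)=0$, then $(C_f(\xi)-\mu(f)n)/\sqrt n\Rightarrow\mc N(0,s^2)$, where $s$ depends only on $f$, and $s>0$ if $\mu(f)\ne0$.
\end{enumerate}
Furthermore, there is a set of odd integers of relative density one such that, as $a\to\infty$ in this set, the same limits hold with $N=a$ and $\xi$ uniform in $X(a)$.
\end{theorem}

Taking $k=1$ and $f=1$ gives \eqref{eq:length}. For the number of swaps, $\mu(f)=1/2$ and $\mc Q(f)=3/(2\pi)$. The number of occurrences of an admissible string falls under (1) if the string is an initial segment of $ee'ee'\cdots$ for a corner $(e,e')$, and under (2) otherwise. In both cases the frequency of the string tends in probability to the measure of its Farey set. So random quadruples and random points, which are compared experimentally in \cite[Section 5.3]{CFHS}, have the same limiting frequencies.

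We deduce Theorem \ref{thm:lorentz} from the following comparison.

\begin{theorem}\label{thm:couple}
Given $\beta,\epsilon>0$, there is $K$ with the following property. For all large $N$ and every set $\mc S\subset[1,N]$ of at least $\beta N$ odd integers, a uniform $\xi\in X(\mc S)$ can be coupled with a point $z$ of law $\sigma$ so that, with probability at least $1-\epsilon$, they share their first $j$ digits for some $j$ satisfying
\[
\ell(\xi)-K\le j\le\ell(\xi),\qquad|S_j\chi(z)-\log N|\le K.
\]
\end{theorem}

\subsection{Equidistribution at the scale $1/N$}

Write $\nu_a(\Phi)=\sum_{\xi\in X(a)}\Phi(\xi)$. Identify $\mathbb R^3$ with the pure quaternions. For a prime $p\equiv1\pmod4$, put
\[
\mc T_p\Phi(z)=\frac18\sum_\eta\Phi(\eta z\eta^{-1}),
\]
where $\eta$ runs over the $8(p+1)$ quaternions with integer coordinates and norm $\eta\bar\eta=p$. This is the Hecke operator of Lubotzky, Phillips and Sarnak, composed with an average over the eight units. Their theorem \cite{LPS}, which rests on Deligne's bound, gives
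\begin{equation}\label{eq:lps}
\|\mc T_p\Phi\|_{L^2(\sigma)}\le2\sqrt p\,\|\Phi\|_{L^2(\sigma)}\qquad\text{whenever }\int\Phi\,d\sigma=0.
\end{equation}
We need the following form of a classical Hecke relation.

\begin{lemma}\label{lem:hecke}
If $p\nmid b$ and $|\Phi|\le1$, then $|\nu_{pb}(\Phi)-\nu_b(\mc T_p\Phi)|\le2|X(b)|$.
\end{lemma}

\begin{proof}
Modulo $p$, the integer quaternions form the algebra $M_2(\mathbb F_p)$, with the norm as determinant. An element $\eta$ of rank one has $\operatorname{im}\eta=\ker\bar\eta$. If $\eta$ has norm $p$ and $\operatorname{im}\mathbf y=\operatorname{im}\eta$, then $p\mid\bar\eta\mathbf y$, so $\eta$ divides $\mathbf y$ on the left. In particular, two elements of norm $p$ with the same image differ by a unit. Hence each of the $p+1$ lines is the image of exactly eight $\eta$, and likewise the kernel of exactly eight.

Let $\mathbf x$ be a primitive vector of length $b$. Then $\mathbf y=\eta\mathbf x\bar\eta$ has length $pb$. Since $\bar\eta\mathbf y\eta=p^2\mathbf x$, it is primitive unless $p\mid\mathbf y$. This happens only if $\mathbf x$ preserves the line $\ker\eta$. Modulo $p$, the matrix $\mathbf x$ is nonzero and has trace zero, so it preserves at most two lines. Thus at most sixteen $\eta$ give an imprimitive $\mathbf y$.

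It remains to show that each primitive $\mathbf y$ of length $pb$ arises from exactly eight pairs $(\eta,\mathbf x)$. Such a $\mathbf y$ has rank one modulo $p$, and $\eta$ must be one of the eight elements with the same image. For each of these, write $\mathbf y=\eta\gamma$. The norm of $\gamma$ is $pb^2$, so $\gamma$ also has rank one. From $\mathbf y=-\bar{\mathbf y}=-\bar\gamma\bar\eta$ we get $\operatorname{im}\eta=\operatorname{im}\bar\gamma=\ker\gamma$. Therefore $\mathbf x=\gamma\eta/p=\bar\eta\mathbf y\eta/p^2$ is an integer vector. It satisfies $\eta\mathbf x\bar\eta=\mathbf y$, so it is primitive and of length $b$.
\end{proof}

The ratio $|X(a)|/6a$ in \eqref{eq:hurwitz} lies between $\Lambda(a)^{-1}$ and $\Lambda(a)=\prod_{p\mid a}(1-1/p)^{-1}$, and $\sum_{a\le N}\Lambda(a)^2\ll N$. So the Cauchy--Schwarz and Chebyshev inequalities give, for sets $\mc S\subset[1,N]$ of odd integers,
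\begin{equation}\label{eq:size}
|X(\mc S)|\ll N^2\sqrt{|\mc S|/N},\qquad|X(\mc S)|\gg_\beta N^2\quad\text{if }|\mc S|\ge\beta N.
\end{equation}
Let $\mc A_\delta\Phi(z)$ denote the average of $\Phi$ over the cap $\{w:|w-z|\le\delta\}$.

\begin{prop}\label{prop:equi}
Given $\epsilon>0$, there is $K_0$ such that for all large $N$, and all measurable $\Phi$ with $|\Phi|\le1$ and $\int\Phi\,d\sigma=0$,
\[
\sum_{a\le N}|\nu_a(\mc A_{K_0/N}\Phi)|\le\epsilon N^2.
\]
\end{prop}

\begin{proof}
Put $\delta=K_0/N$. Distinct rational points of heights $a,a'\le B$ satisfy
\[
\left|\frac{\mathbf x}a-\frac{\mathbf x'}{a'}\right|^2=\frac{2(aa'-\mathbf x\cdot\mathbf x')}{aa'}\ge\frac2{B^2}.
\]
So if $\delta\ge1/B$, a cap of radius $\delta$ contains $O(\delta^2B^2)$ of them. For any integrable $\Psi$, it follows that
\[
\sum_{H(\xi)\le B}|\mc A_\delta\Psi(\xi)|\ll B^2\|\Psi\|_{L^1(\sigma)},
\]
with an absolute constant.

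Let $p\le K_0$ be a prime with $p\equiv1\pmod4$. Take $B=N/p$ and $\Psi=\mc T_p\Phi$. The operators $\mc A_\delta$ and $\mc T_p$ commute, so Lemma \ref{lem:hecke} and \eqref{eq:lps} give
\[
\sum_{b\le N/p,\ p\nmid b}|\nu_{pb}(\mc A_\delta\Phi)|\ll(N/p)^2(\sqrt p+1)\ll N^2p^{-3/2}.
\]
Hence the heights divisible exactly once by at least one such prime in $[P,K_0]$ contribute $O(N^2P^{-1/2})$. Choose $P$ so that this is at most $\epsilon N^2/2$.

The remaining integers have density $\prod(1-p^{-1}+p^{-2})$, the product being over the same primes. This tends to zero as $K_0\to\infty$. By \eqref{eq:size}, these heights also contribute at most $\epsilon N^2/2$ once $K_0$, and then $N$, are large.
\end{proof}

\subsection{From points to quadruples}

\begin{proof}[Proof of Theorem \ref{thm:couple}]
Choose $\xi$ uniformly in $X(\mc S)$, and then a uniform point within distance $K_0/N$ of $\xi$. Apply Proposition \ref{prop:equi} to $\Phi=\one_E-\sigma(E)$ and use \eqref{eq:size}. For a suitable $K_0=K_0(\beta,\epsilon)$, the law of the second point is within $\epsilon/2$ of $\sigma$ in total variation. So there is a coupling in which $z$ has law $\sigma$ and $|z-\xi|\le K_0/N$ with probability at least $1-\epsilon/2$.

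For a branch, write $\|\mf m\|=\sup_Z|\mf m'|$. By Lemma \ref{lem:dist}, $|\mf m'|\asymp\|\mf m\|$ on $Z$. The successive visits of $z$ to $Y$ determine branches $(\mf m_i,Z_i)$, $i\ge0$, with $z\in\mf m_iZ_i$. They satisfy
\begin{equation}\label{eq:decay}
\|\mf m_{i+k}\|\le\theta^{2\lfloor k/2\rfloor}\|\mf m_i\|.
\end{equation}
Let $L$ be large and $N\ge L^2$. Stop at the first $i$ with $\|\mf m_i\|\le L^2/N$. We claim that $\|\mf m_i\|\ge L/N$ except with probability $O(1/\log L)$.

Suppose that $\|\mf m_i\|<L/N$, and recall that $|T'|<4$. If $i=0$, then $\tau(z)>\log_4L$, which has probability $O(1/\log L)$. Otherwise there is an integer $u\ge0$ with
\[
4^uL^2/N<\|\mf m_{i-1}\|\le4^{u+1}L^2/N,
\]
and the next return time exceeds $u+\log_4L-O(1)$. By \eqref{eq:tail} and bounded distortion, this happens on a proportion $O((u+\log L)^{-2})$ of the area of $\mf m_{i-1}Z_{i-1}$. By \eqref{eq:decay}, the sets $\mf mZ$ with $\|\mf m\|$ in the displayed range have bounded overlap, and hence bounded total area. Summing over $u$ proves the claim.

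Now let $(\mf m,Z)$ be a stopping branch with $\|\mf m\|\ge L/N$. The sets $\mf mZ$ obtained in this way are disjoint. By \eqref{eq:mob}, a point of $\mf mZ$ within $K_0/N$ of its boundary is the image of a point within $O(K_0/L)$ of $\partial Z$. Since $\partial Z$ consists of circular arcs, such points make up a proportion $O(K_0/L)$ of $\mf mZ$.

Choose $L$ large in terms of $K_0$ and $\epsilon$. Then, with probability at least $1-\epsilon$, both $z$ and $\xi$ lie in one open Farey set $\mf mZ$ with $L/N\le\|\mf m\|\le L^2/N$. Let $j$ be the length of $\mf m$. The two points share their first $j$ digits, and
\[
S_j\chi(z)=-\log|\mf m'(T^jz)|=\log N+O(\log L).
\]
By \eqref{eq:height}, $H(T^j\xi)\le N\|\mf m\|\le L^2$, so $\ell(\xi)-j\le L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
Put $f_0=f-\mu(f)\chi/\lambda$. It has mean zero, and $\mc Q(f_0)=\mc Q(f)$ because $\chi$ vanishes at the corners. By Proposition \ref{prop:lyap}, $\log N=\lambda n+O(1)$. On the event of Theorem \ref{thm:couple}, we have $S_j\chi(z)=\lambda n+O_K(1)$, and therefore
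\[
C_f(\xi)-\mu(f)n=S_jf_0(z)+O_{K,f}(1).
\]
The sums $S_j\chi$ are nondecreasing in $j$. So Lemma \ref{lem:random}, applied to $\chi-\lambda$ at the times $n\pm\lfloor n^{3/5}\rfloor$, shows that $|j-n|\le n^{3/5}$ outside an event of probability $o(1)$. The same lemma then allows us to replace $S_jf_0(z)$ by $S_nf_0(z)$, with an error that is $o(\sqrt n)$ in probability. Since $\epsilon$ is arbitrary, the limit laws follow from Theorem \ref{thm:clt}.

Suppose that $\mc Q(f)=0$ and $\mu(f)\neq0$. Then $f(c)+f(c^*)=0$ for every corner. As $f$ depends on only $k$ digits, all but boundedly many terms of $f_Y$ cancel in pairs, so $f_Y$ is bounded. On the other hand, $\chi_Y=\log|F'|$ is essentially unbounded, since atoms of arbitrarily small area are mapped onto blocks. So $(f_0)_Y$ is essentially unbounded, and $s>0$.

It remains to treat single heights. Fix a bounded Lipschitz function $\Psi$ on $\mathbb R$ and $\epsilon>0$. Let $\mc E$ be the set of odd $a$ for which the mean over $X(a)$ of $\Psi$ of the normalized statistic, taken with $N=a$, exceeds its Gaussian value by more than $\epsilon$.

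If $\mc E$ had positive upper density, then for some $\beta>0$ the set $\mc S=\mc E\cap[\beta N,N]$ would have at least $\beta N$ elements for infinitely many $N$. On $\mc S$ we have $\log a=\log N+O_\beta(1)$, so the normalizations by $a$ and by $N$ agree asymptotically. The mean over $X(\mc S)$ is a weighted average of the means over the sets $X(a)$, and this contradicts the limit just proved. So $\mc E$ has density zero. The same holds with $-\Psi$ in place of $\Psi$. A diagonal argument over $\epsilon\to0$ and a countable convergence-determining family of functions $\Psi$ produces the required set of relative density one.
\end{proof}

\end{document}
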